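\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{laitinen}{Laitinen Conjecture}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{realcor}{Realization Corollary}
\newtheorem*{coset}{Coset Theorem}
\newtheorem*{indexlemma}{Index Lemma}
\newtheorem*{quaternion}{Quaternion Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{The Smith Isomorphism Question\\ for finite Oliver groups}
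\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith asked in 1960 whether a smooth action of a finite group $G$ on a sphere with exactly two fixed points must have isomorphic tangent $G$-modules at these points. We answer this question for every finite Oliver group. The Laitinen Conjecture predicts a negative answer when the Laitinen number $a_G$ is at least $2$. We prove that it holds with exactly seven exceptions, of orders $72$, $288$, $432$, $576$, $1176$, $1176$ and $1440$. The answer to Smith's question is affirmative precisely for these seven groups and for the Oliver groups with $a_G\le1$ other than $C_2^8\rtimes AGL(1,9)$.
\end{abstract}

\section*{0.1\quad The question of Smith and the Laitinen Conjecture}

Groups are finite, and actions on manifolds are smooth but need not be effective. Real $G$-modules $U$ and $V$ are \emph{Smith equivalent} if they are the two tangent modules of an action of $G$ on a sphere $S$ with exactly two fixed points. The differences $U-V$ form a subset $Sm(G)$ of $RO(G)$, and the Smith Isomorphism Question asks whether $Sm(G)=0$. This is so for cyclic groups of odd prime power order \cite{AB,Sa}, but $Sm(C_8)\ne0$ \cite{CS}. The subset $LSm(G)$ consists of $0$ and the differences given by actions for which $S^g$ is connected whenever $g$ has order $2^k\ge8$.

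An \emph{NPP element} is an element whose order is not a prime power. Two elements are \emph{real conjugate} if one is conjugate to the other or to its inverse. The \emph{Laitinen number} $a_G$ counts the real conjugacy classes of NPP elements. Finally, $G$ is an \emph{Oliver group} if there is no series $P\trianglelefteq H\trianglelefteq G$ with $P$ and $G/H$ of prime power order and $H/P$ cyclic.

\begin{laitinen}
If $G$ is an Oliver group and $a_G\ge2$, then $LSm(G)\ne0$.
\end{laitinen}

Laitinen and Pawa{\l}owski \cite{LP} proved this for perfect groups. Pawa{\l}owski and Solomon \cite{PS} proved it for groups of odd order, for groups with a cyclic quotient of order $pq$ with $p\ne q$ odd primes, and for nonsolvable gap groups other than $P\Sigma L(2,27)$. Morimoto settled the last group \cite{M2} and found the first counterexample, $\Aut(A_6)$ \cite{M1}. Pawa{\l}owski and Sumi found solvable counterexamples \cite{PSu1} and showed that there is no further nonsolvable one \cite{PSu2}. The remaining solvable groups are the subject of a problem of Pawa{\l}owski \cite{Pa}; Mizerka \cite{Mi} treated one infinite family of them.

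We call the following seven Oliver groups \emph{exceptional}:
\begin{itemize}
\item[(1)] $S_3\times A_4$, \ $A_4\wr C_2$, \ $AGL(2,3)$ and $\Aut(A_6)$;
\item[(2)] the subgroup $(A_4\times A_4)\rtimes C_2^2$ of $S_4\wr C_2$ generated by $A_4\wr C_2$ and $((12),(12))$;
\item[(3)] the two fiber products of $A\Gamma L(1,8)$ and $C_7\rtimes C_3$ over $C_3$, of order $1176$.
\end{itemize}

\section*{0.2\quad Realization and Coset Theorems}

We use the notation of \cite{PS}. The group $IO(G)\subseteq RO(G)$ consists of the elements that vanish on all subgroups of prime power order. For $N\trianglelefteq G$, its subgroup $IO(G,N)$ consists of the $U-V$ with $U^N\cong V^N$. A subgroup is \emph{large} if it contains $O^p(G)$ for some prime $p$, and $LO(G)=\bigcap_pIO(G,O^p(G))$. We write $G^{\rm sol}$, $G^{\rm nil}$ and $G^2$ for the smallest normal subgroups whose quotients are solvable, nilpotent, and of exponent at most $2$, respectively. By \cite[Section 0.4 and Lemma 1.1]{PS},
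\[
IO(G,G^{\rm sol})\subseteq IO(G,G^{\rm nil})\subseteq LO(G)\subseteq IO(G,O^2(G)),
\]
and $IO(G,N)=0$ if and only if the following condition holds:
\[
\text{any two NPP elements in the same coset of $N$ are real conjugate in $G$.}\tag{$*_N$}
\]

The Realization Theorem of \cite{PS} states that $LO(G)\subseteq LSm(G)$ for Oliver groups which are gap groups. Morimoto \cite{M2,M3} extended it under the weak gap condition, and realized elements outside $LO(G)$ for certain groups by means of real projective spaces. Our topological theorem has no gap hypothesis.

To state it, let $T$ be $Q_8$ or $C_8$, with involution $z$. Let $w\colon T\to\{\pm1\}$ be the trivial homomorphism for $Q_8$ and the nontrivial one for $C_8$. We call $G$ \emph{critical} if it has such a subgroup $T$ with $T\cap O^2(G)=1$, and $O^2(G)$ contains
\begin{itemize}
\item an NPP element,
\item an element $c$ of order $3$ with $gcg^{-1}=c^{w(g)}$ for all $g\in T$, and
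\item an element $u$ of odd prime order inverted by $z$.
\end{itemize}
An example is $A_4\times PSU(3,2)$, for which $IO(G,O^2(G))=0$.

\begin{realization}
Let $G$ be an Oliver group.
\begin{itemize}
\item[\rm(1)] $LO(G)\subseteq LSm(G)$.
\item[\rm(2)] If a Sylow $2$-subgroup of $G$ is not normal, then $IO(G,O^2(G))\subseteq LSm(G)$.
\item[\rm(3)] If $G$ is critical, then $LSm(G)\ne0$.
\end{itemize}
\end{realization}

Our algebraic theorem finds the solvable groups for which (1) and (2) give nothing. Here $\hat S_4$ is the binary octahedral group, and $AGL(1,9)$ acts on the group $C_2^8$ of even subsets of $\F_9$.

\begin{coset}
Let $G$ be a solvable Oliver group.
\begin{itemize}
\item[\rm(1)] If the Sylow $2$-subgroup is normal and $LO(G)=0$, then $G$ is exceptional of order $1176$.
\item[\rm(2)] If a Sylow $2$-subgroup is not normal and $IO(G,O^2(G))=0$, then $G$ is exceptional, or $G$ is critical, or $a_G=1$ and $G$ has one of the forms
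\begin{gather*}
(A_4\times C_3)\rtimes C_2,\quad C_3^3\rtimes A_4,\quad P\rtimes SL(2,3),\quad P\rtimes\hat S_4\quad(|P|\text{ odd}),\\
(A_4\times A_4)\rtimes C_4,\quad C_2^8\rtimes PSU(3,2),\quad C_2^8\rtimes AGL(1,9).
\end{gather*}
\end{itemize}
\end{coset}

\section*{0.3\quad The answer for Oliver groups}

\begin{thmA}
For an Oliver group $G$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $LSm(G)=0$.
\item[\rm(2)] $Sm(G)\cap IO(G)=0$.
\item[\rm(3)] $a_G\le1$ or $G$ is exceptional.
\end{itemize}
Thus the Laitinen Conjecture has exactly seven counterexamples.
\end{thmA}

\begin{thmB}
Let $G$ be an Oliver group. Then $Sm(G)=0$ if and only if $G$ is exceptional, or $a_G\le1$ and $G\not\cong C_2^8\rtimes AGL(1,9)$.
\end{thmB}

The new part of Theorem A is that (1) implies (3). The converse rests on the following lemma of Morimoto \cite{M1,M2}; see also \cite{PSu1}.

\begin{indexlemma}
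Let $U$ and $V$ be Smith equivalent, and let $L\trianglelefteq G$. If $|G:L|=2$, or if $|G:L|=3$ and $G$ has a normal Sylow $2$-subgroup $G_2$, then $U^L\cong V^L$. In particular, $Sm(G)\cap IO(G)\subseteq IO(G,G^2)$.
\end{indexlemma}

\begin{proof}
Otherwise $\dim U^L\ne\dim V^L$, so $G/L$ has exactly one fixed point on a component of $S^L$ of positive dimension. In the second case this component is orientable, because $S^{G_2}$ is a mod $2$ homology sphere and $|L/G_2|$ is odd. Such actions do not exist \cite{CF}.
\end{proof}

Since $LSm(G)\subseteq IO(G)$ by \cite{LP}, we can compute $LSm(G)$ for many groups.

\begin{realcor}
Let $G$ be an Oliver group with a nonnormal Sylow $2$-subgroup, such that $G/O^2(G)$ is elementary abelian (possibly trivial). Then
$LSm(G)=Sm(G)\cap IO(G)=IO(G,G^2)$.
\end{realcor}

\begin{proof}[Proof of Theorem A]
We have just seen that (2) implies (1). Assume (3). If $a_G\le1$, then $IO(G,G^2)=0$. The exceptional groups of orders $72$, $288$, $432$, $576$, $1440$ have $2,2,2,3,2$ real classes of NPP elements, and these lie in distinct cosets of $G^2$. The groups of order $1176$ have one such class inside the normal subgroup $L$ of index $3$ and one outside it, so $IO(G,L)=0$. In each case the Index Lemma gives (2).

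Assume (1). If $G$ is solvable, the Realization and Coset Theorems give (3). Otherwise a Sylow $2$-subgroup is not normal, by the Feit--Thompson Theorem. Hence $IO(G,O^2(G))=0$, and so $IO(G,G^{\rm sol})=0$. By \cite[Corollary 3.13]{PS}, a nonsolvable group with the latter property has $a_G\le1$ or is $\Aut(A_6)$ or $P\Sigma L(2,27)$. The last group is excluded, as it has $O^2(G)=G$ and $a_G=2$.
\end{proof}

\section*{0.4\quad Outline of material}

Section 1 proves the Coset Theorem. In Section 2 we build spheres from closed manifolds with one fixed point, and prove parts (1) and (2) of the Realization Theorem. Section 3 proves part (3) by a bordism argument. In Section 4 we show that $Sm(Q_{16})=0$, supply one case missing from the Classification Theorem of \cite{PS}, and prove Theorem B.

\section{Proof of the Coset Theorem}

We write $X^\#=X\smallsetminus\{1\}$, and $F(X)$ for the Fitting subgroup. For actions on groups, \emph{fixed point} means nontrivial fixed point, and an action is \emph{free} if no nontrivial element has one. We use the following standard facts; see \cite{Go} for the first three.
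\begin{itemize}
\item[(F1)] A $q$-group containing no $C_q^2$ is cyclic or generalized quaternion. For odd $q$, a noncyclic $q$-group has a normal $C_q^2$. If $E\cong C_q^2$ acts on an abelian $q'$-group $V$, then the $C_V(e)$, $e\in E^\#$, generate $V$.
\item[(F2)] If a Frobenius group $Q\rtimes C$ acts on a vector space $V$ whose characteristic does not divide $|Q|$, then $[V,Q]$ is a free $C$-module.
\item[(F3)] Under a coprime action, fixed points lift from quotients. An involutory automorphism without fixed points inverts the group.
\item[(F4)] (Higman; see \cite[Lemma 2.5]{PS}.) A solvable group without NPP elements is a $q$-group $Q$, or a Frobenius group $Q\rtimes C$ with $C$ of prime power order, or a group $Q\rtimes C\rtimes A$ in which, moreover, $C$ is cyclic, $A$ is a $q$-group and $C\rtimes A$ is Frobenius.
\item[(F5)] Let $p$ be an odd prime and $a\ge1$. If $p^a-1$ is a power of $2$, then $p$ is a Fermat prime and $p^a\in\{p,9\}$. If $p^a+1$ is a power of $2$, then $a=1$. The only prime that is both Fermat and Mersenne is $3$.
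\end{itemize}

Condition $(*_N)$ passes to quotients. It implies that NPP elements in one coset have the same order, and that their $p$-parts lie in the same normal subgroups of $G$. The next two lemmas assume $(*_N)$.

\begin{lemma}\label{affine}
If $G=P\rtimes K$ with $P\le N$ abelian, then no NPP element $k\in K$ has a fixed point on $P$.
\end{lemma}

\begin{proof}
Otherwise there is $v\in P\smallsetminus[P,k]$. Then $vk$ is an NPP element of $Nk$ which is not conjugate into $K$.
\end{proof}

\begin{lemma}\label{rank}
Let $1\ne P\le M\le N$ be normal subgroups of $G$, where $P$ is a $p$-group and $M/P$ is a $p'$-group containing $C_q^2$. Then $P$ is minimal normal in $G$, the NPP elements of $N$ have order $pq$ and lie in $M$, and $N/P$ has no NPP elements.
\end{lemma}

\begin{proof}
Let $P_1/P_2$ be a chief factor of $G$ in $P$. By (F1) and (F3), $M$ has an element of order $p^iq^j$, with $i,j\ge1$, whose $p$-part lies in $P_1\smallsetminus P_2$. All NPP elements of $N$ are real conjugate to it.
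\end{proof}

\begin{proof}[Proof of part (1)]
Here $(*_N)$ holds for $N=G^{\rm nil}$. Write $G=T\rtimes K$, where $T$ is the Sylow $2$-subgroup. By \cite[Theorems A1, A2]{PS}, $LO(G)\neq0$ if $|G|$ is odd or if $G$ has a cyclic quotient of order $pq$ for distinct odd primes $p,q$. Hence $T\ne1$, and $L=K^{\rm nil}$ equals $O^r(K)$ for a prime $r$. We have $N=Z\rtimes L$ with $Z=T\cap N$. As $G$ is an Oliver group, $L$ is noncyclic. Since $L\le[K,K]$, it centralizes every cyclic normal section of $K$. So $Q=F(L)$ is noncyclic too. Considering the elements $tu$ with $t\in C_T(K)\smallsetminus Z$ and $u\in L^\#$, we see that
\begin{equation}\label{oneclass}
\text{if $T\ne Z$, then $L^\#$ is a single real class of $K$.}
\end{equation}

Suppose $Z=1$. Then $G=T\times K$ and $L$ is elementary abelian of order at least $9$, so $|K/L|>3$. Also $T$ is noncyclic, as $G$ is an Oliver group. Thus $T$ and $K/L$ each have a nonzero virtual real module of dimension $0$ without trivial summands. Their tensor product is a nonzero element of $LO(G)$, a contradiction.

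So $Z\ne1$, and Lemma \ref{rank} applies to $Z\le ZQ$. Thus $Z$ is minimal normal, hence central in $T$, and $Q$ is a $p$-group. The commuting pairs in $Z^\#\times Q^\#$ form one $K$-orbit up to inversion. If $L\ne Q$, then $L=Q\rtimes C$ by (F4) and the remark on cyclic sections, and $C$ is a Sylow subgroup of $K$. It acts freely on $Z$, so $Q$ centralizes $Z$ by (F2). Then $|C|^2$ divides $|Z^\#||Q^\#|$, which divides $2|K|$. This is impossible. Therefore $K=Q\rtimes R$ for an $r$-group $R$, with $r\neq p$.

If $g\in R^\#$ centralized $u\in Q^\#$, then $gu$ and $gu^{-1}$ would be real conjugate in the group $G/T$ of odd order, which is impossible. So $K$ is a Frobenius group and $R$ is cyclic. If $Q$ centralized $Z$, then $|Z^\#||Q^\#|\le2|R|\le|Q^\#|$. Then $N=C_2\times Q$, contrary to $[N,G]=N$. Hence $C_Z(Q)=1$, and $Z$ is a free $R$-module.

For $g\in R$ of order $r$, the group $C_K(g)=R$ is transitive on $C_Z(g)^\#$ by $(*_N)$, and it fixes a point of this set. So $|C_Z(g)|=2$, whence $|R|=r$ and $|Z|=2^r$. By Clifford's theorem $Z$ is irreducible under $Q$. It is not absolutely irreducible, as $r$ is not a power of $p$. So $Q$ acts on $Z=\F_{2^r}$ by scalars, with kernel $Q_0\ne1$.

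Now the commuting pairs form the set $Z^\#\times Q_0^\#$. Hence $Q_0$ is minimal normal in $K$ and central in $Q$, $|Q_0|=2r+1$, and $Q$ is transitive on $Z^\#$. By (F5), $2^r-1=p\le2r+1$. So $r=3$ and $Q\cong C_7^2$. Finally $T=Z$ by \eqref{oneclass}, and $G$ is a fiber product of $G/Q_0\cong A\Gamma L(1,8)$ and $C_7\rtimes C_3$ over $C_3$.
\end{proof}

\begin{proof}[Proof of part (2)]
Here $(*_N)$ holds for $N=O^2(G)$. The group $N$ has no quotient of order $2$, and $N/O_p(N)$ is noncyclic for every $p$. Put $F=F(N)$, and let bars denote images modulo $F$.

Suppose that $|F|$ is not a prime power. Then $F=P\times Q$, where the $p$-group $P$ and the $q$-group $Q$ are minimal normal in $G$, and $P^\#Q^\#$ is the set of NPP elements of $N$. So $\bar N$ has no NPP elements, its $p'$-subgroups act freely on $P$, its $q'$-subgroups act freely on $Q$, and
\begin{equation}\label{trans}
\bar G\times\{\pm1\}\text{ is transitive on }P^\#\times Q^\#,
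\end{equation}
where $-1$ acts by inversion. Moreover $\bar N\ne1$. Otherwise $P$ and $Q$ would be noncyclic of odd order, and (F5) would give $|P|=|Q|=9$.

Suppose instead that $F=P$ is a $p$-group and that $F(\bar N)$ contains $C_q^2$. By Lemma \ref{rank} and the Frattini argument,
\begin{equation}\label{split}
G=P\rtimes K,\qquad Q=F(K\cap N)\text{ is a $q$-group},\qquad C_P(Q)=1=C_Q(P).
\end{equation}
Here $P$ is minimal normal, and the commuting pairs in $P^\#\times Q^\#$ form one orbit of $K\times\{\pm1\}$.

\medskip\noindent
\emph{Case I: $|N|$ is odd.} Write $G=N\rtimes T$, with $T\ne1$. By $(*_N)$ and (F3), an involution $t\in T$ has fixed points on at most one factor of any $G$-chief series of $N$.

First let $F=P\times Q$. Take $C\le\bar N$ minimal normal in $\bar G$. By symmetry we may assume that $C$ is a $p'$-group. An involution inverting $P$ centralizes $C$. So every involution has a fixed point on $P$ or on $C$, and therefore inverts $Q$. Hence $|T|$ divides $|Q^\#|$. By \eqref{trans}, $|P|\equiv3\pmod4$ and the stabilizers in \eqref{trans} have odd order. The latter shows that $t$ does not invert $P$. So $t$ inverts $C$, and $|P|$ is a square by (F2), a contradiction.

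Thus $F=P$. If $t$ inverts $P$, it centralizes $\bar N$. Then $\bar N^\#$ is one real class, and $\bar N\cong C_3^2$ by (F5). Otherwise $t$ inverts $\bar N$. In both cases $\bar N$ is abelian and noncyclic, so \eqref{split} holds, and we may take $K=Q\rtimes T$. In the second case $|P|=|C_P(t)|^2$ by (F2), and the $2$-group $C_T(t)\times\{\pm1\}$ is transitive on $C_P(t)^\#$. So $Q$ embeds in $SL(2,p)$, or $p=3$ and $Q$ embeds in $GL(4,3)$. Either way $Q$ is cyclic, a contradiction.

Hence $T$ acts freely on $P$, $Q\cong C_3^2$, and $T_0=C_T(Q)\ne1$. The group $T/T_0$ is cyclic or dihedral, and is transitive on the four subgroups of order $3$ of $Q$. The $2$-subgroups of $GL(2,3)$ with this transitivity are $C_8$, $Q_8$ and $SD_{16}$. So $T/T_0\cong C_8$ and $T$ is cyclic. Let $T_1$ be its subgroup of index $4$; a generator of $T_1$ inverts $Q$. Choose $c\in Q^\#$ with $P_1=C_P(c)\ne1$. The nonabelian group $QT_1/\langle c\rangle$ acts freely and transitively on $P_1^\#$. It has an abelian subgroup of index $2$, so $P_1$ has dimension $2$ over its endomorphism field $\F_n$, and $T_0$ acts by scalars. Thus $n^2-1=6|T_0|\le6(n-1)$. This gives $n=5$ and $T_1\cong C_8$, so $G$ is critical.

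\medskip\noindent
\emph{Case II: $|N|$ is even and $F=P\times Q$.} The Sylow subgroups of $\bar N$ are cyclic or generalized quaternion, so $|\bar N|$ is odd by (F4). We may therefore take $p=2$. By (F2) and (F4), $\bar N$ is a cyclic $s$-group. Here $s=q$, since otherwise $|\bar N|^2$ would divide $|\bar G|$ by \eqref{trans}. So $\bar N$ centralizes $Q$, $|P^\#|=|\bar N|$, and $|Q^\#|$ is a power of $2$. By (F5), $|P|=4$, $|\bar N|=3$, and $|Q|$ is $3$ or $9$.

Now $G=P\rtimes(S\rtimes T)$, where $S$ is a noncyclic abelian Sylow $3$-subgroup and $T\ne1$ is a $2$-group. By Lemma \ref{affine}, $T$ acts freely on $Q$. If $|Q|=3$, then $N=A_4\times C_3$ and $|T|=2$. So either $G\cong S_3\times A_4$, or $T$ inverts $S$ and $a_G=1$. If $|Q|=9$, then $T$ is $Q_8$ or $C_8$. Its involution $z$ inverts $Q$, and $C_S(z)=\langle c\rangle$ has order $3$. For $t\in C_T(c)$ of order $4$, the elements $tc$ and $tc^{-1}$ are real conjugate in $G/F\cong\langle c\rangle T$. This forces $T$ to act on $\langle c\rangle$ through $w$, so $G$ is critical.

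\medskip\noindent
\emph{Case III: $|N|$ is even, $F=P$, and $E=F(\bar N)$ contains no $C_q^2$.}

Suppose that $E$ is cyclic. Then $A=\bar N/E$ is nontrivial, of odd order, and central in $\bar G/E$. As $\bar N$ has cyclic Sylow $2$-subgroups and no quotient of order $2$, its order is odd. So $p=2$ and $\bar G=\bar N\rtimes T$ with $T\ne1$. Each $t\in T^\#$ centralizes $A$, and so has no fixed points on $E$. Thus $T$ is cyclic, and $(*_N)$ in the quotient $A\times T$ gives $|A|=3$ and $|T|=2$. Hence $\bar G=E\rtimes C_6$, and $C\rtimes C_6$ is Frobenius for some $C\le E$ of prime order. The group $G$ has a quotient $V\rtimes\bar G$ with $V\cong[P/\Phi(P),C]\ne1$. Now (F2) contradicts Lemma \ref{affine}.

So $E$ has a generalized quaternion Sylow subgroup. It is a $2$-group, as the NPP elements of $\bar N$ have only one order. Since $\bar N$ is not a $2$-group, $E\cong Q_8$ and $\bar N\cong SL(2,3)$. The involution of $\bar N$ has no fixed points on $P$, by $(*_N)$. Hence $G=P\rtimes K$, where $K=C_G(z)$ for an involution $z\in N$ inverting $P$.

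The group $C_K(Q_8)$ is a $2$-group centralizing $K\cap N$. If it is larger than $\langle z\rangle$, then $Q_8C_K(Q_8)$ contains an involution $t\notin N$. As $t$ or $tz$ has fixed points on $P$, the coset $tN$ contains NPP elements with odd part inside $P$ and others with odd part outside $P$. This is impossible. So $K$ is $SL(2,3)$, $\hat S_4$ or $GL(2,3)$. In the first two cases $a_G=1$. In the last, a noncentral involution $t\in K$ is conjugate to $tz$ and has $C_K(t)=\langle t,z\rangle$. So $|C_P(t)|=3$, $|P|=9$, and $G\cong AGL(2,3)$.

\medskip\noindent
\emph{Case IV: $|N|$ is even, \eqref{split} holds, and $K\cap N\ne Q$.} Take $C$ as in (F4). By (F2) and Lemma \ref{rank}, $C$ is a $p$-group. As $N$ has even order and no quotient of order $2$, we get $q=2$ and $K\cap N=Q\rtimes C$.

For $u\in Q^\#$, the group $C_K(u)$ is a $2$-group. So the nontrivial groups $C_P(u)$ have a common order, which is $p$ or $9$ by (F5). Since $Z(Q)$ contains a four-group, $\dim P\le3$, or $p=3$ and $\dim P\le6$. As $P$ is a free $C$-module, $|C|=p=3$.

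Let $Z=\{1,u_1,u_2,u_3\}\le Z(Q)$ be a $C$-invariant four-group, and put $P_i=C_P(u_i)$. The $C$-module $C_P(Z)$ is free of dimension at most $2$, so $P=P_1\times P_2\times P_3$. An element $x\in Q\smallsetminus\langle u_i\rangle$ with a fixed point on $P_i$ would be an involution, and (F1) for $\langle x,u_i\rangle$ would give $\dim P<3\dim P_i$. So $Q/\langle u_i\rangle$ acts freely on $P_i$ and has a unique involution. An involution of $Q/Z$ would give a second one for some $i$. Hence $Q=Z$ and $K\cap N\cong A_4$.

Suppose that an involution $t\in K$ centralizes $K\cap N$. Then $tN$ has an NPP element with odd part outside $P$. So both $t$ and $tu_1$ invert $P$, which is absurd. Thus $K\le S_4$, and transitivity on $P_1^\#$ gives $|P_1|=3$. If $K=S_4$, then either a transposition has a $2$-dimensional fixed space, or transpositions and $4$-cycles both have fixed points. Each contradicts $(*_N)$. So $G=N=C_3^3\rtimes A_4$ and $a_G=1$.

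\medskip\noindent
\emph{Case V: $|N|$ is even, \eqref{split} holds, and $K\cap N=Q$.} Now $p=2$ and $K=Q\rtimes T$ with $T\ne1$. Let $v\in P^\#$ commute with $u\in Q^\#$. The group $N_K(\langle u\rangle)$ is transitive on $C_P(u)^\#$, a set of odd size. So is its normal subgroup $C_Q(u)$, whose index is a power of $2$. Likewise $C_Q(v)^\#$ is one real class of $C_K(v)$. Hence $C_Q(v)$ is elementary abelian and $|C_Q(v)^\#|$ is a power of $2$.

If $|C_P(u)|=2$, then $Z(Q)\le C_Q(u)\le C_Q(v)$. Then $u\in Z(Q)$ and $Q$ centralizes $v$, which is false. So (F5) gives $q=3$ and $|C_P(u)|=4$. All elements of $C_Q(v)^\#$ now have the same centralizer in $P$. By (F1), $|C_Q(v)|=3$, and so $|C_Q(u)|=9$. A normal $C_3^2$ of $Q$ contains a $K$-conjugate of $u$. Therefore $Q$ is $C_3^2$ or nonabelian of order $27$. By Lemma \ref{affine}, $|C_K(u)|$ is odd. In particular $T$ acts faithfully on $Q/\Phi(Q)\cong C_3^2$.

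Let $|Q|=27$. By (F1), every noncentral element of order $3$ is real conjugate to $u$. If $Q$ had exponent $9$, an involution of $T$ would centralize such an element. So $Q$ has exponent $3$, and $T$ acts freely on $Q/Z(Q)$ and transitively on its subgroups of order $3$. Thus $T$ is $Q_8$ or $C_8$. It acts on $Z(Q)$ by the determinant, which is $w$. So $G$ is critical.

Let $|Q|=9$. Then $P$ is the direct product of the nontrivial groups $C_P(X)$, where $X<Q$ has order $3$. These $X$ form a $T$-orbit of length $2$ or $4$. For length $4$, the group $T$ acts freely on $Q$, so $a_G=1$ and $G$ is $C_2^8\rtimes PSU(3,2)$ or $C_2^8\rtimes AGL(1,9)$. For length $2$, we have $N=A_4\times A_4$ and $G\le S_4\wr C_2$. The group $T$ interchanges the factors, and no element of $T^\#$ centralizes $u$. So $T$ is $C_2$ or $C_2^2$ and $G$ is exceptional, or $T\cong C_4$ acts freely on $Q$ and $a_G=1$.
\end{proof}

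\section{Proof of the Realization Theorem, parts (1) and (2)}

Let $G$ be an Oliver group. Call a subgroup \emph{small} if it is not large, and a $G$-cell small if its isotropy subgroups are small. As in \cite{LM}, let $V(G)$ be the complement in $\R[G]$ of the sum of the submodules $\R[G]^{O^p(G)}$. The isotropy subgroups of its nonzero vectors are exactly the small subgroups. We use two known results.
\begin{itemize}
\item[(K1)] For arbitrarily large $\ell$, the group $G$ acts on a sphere with exactly one fixed point, with tangent module $W=\ell V(G)$ \cite{LM}.
\item[(K2)] For all large $\ell$, it acts on a disk with exactly two fixed points, both with tangent module $\ell V(G)$ \cite{MP}, \cite[Theorem 4.1]{PS}.
\end{itemize}
Removing a linear disk from the sphere in (K1) leaves a $G$-manifold $\Delta$ with $\Delta^G=\varnothing$ and $\partial\Delta=S(W)$. By the disk theorem, $\Delta$ is nonequivariantly diffeomorphic to $D(W)$ relative to the boundary.

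We call $\xi\in KO_G(Y)$ \emph{$\cP$-trivial} if its restriction to $KO_{G_p}(Y)_{(p)}$ vanishes for every prime $p$, where $G_p$ is a (possibly trivial) Sylow $p$-subgroup. Induction preserves this property, by the double coset formula. A compact $G$-manifold $M$ is \emph{admissible} if $TM-U$ is $\cP$-trivial for some module $U$. The tangent module at any fixed point can then serve as $U$. By Smith theory, $G$-disks with a fixed point are admissible \cite{O2}.

\begin{lemma}\label{module}
Let $H\le G$, and let $\theta$ be a real $H$-module with $\theta^L=0$ for all large subgroups $L$ of $G$ contained in $H$. Then $\theta$ embeds in a multiple of $V(G)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a complex irreducible constituent of $\theta$. We need a constituent of $\Ind_H^G\psi$ which is nontrivial on every $O^p(G)$. One exists unless $G^{\rm nil}$ acts trivially on $\Ind_H^G\psi$, so we may assume that $G$ is nilpotent. Then $\Ind_H^G\psi=\bigotimes_p\Ind_{H_p}^{G_p}\psi_p$. By hypothesis, at least two factors have nontrivial constituents.
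\end{proof}

The next proposition and its proof follow Oliver \cite{O1,O2} and Morimoto--Pawa{\l}owski \cite{MP}; compare \cite{M2}.

\begin{proposition}\label{disk}
Let $M$ be a closed admissible $G$-manifold with $M^G\ne\varnothing$. For all large $\ell$, the manifold $M\times D(\ell V(G))$ embeds equivariantly, with codimension $0$, in a $G$-disk $D$ with $D^G=M^G$.
\end{proposition}

\begin{proof}
\emph{Step 1: a contractible complex.} In the disk of (K2), replace a linear disk around one fixed point by $\Delta$. We obtain a disk $K\supset D(W)\sqcup\Delta$ with one fixed point. Removing open collars of the two copies of $S(W)$ leaves $K_1\sqcup\Delta$, where $D(W)$ is a component of $K_1$. Let $U$ be the tangent module at a fixed point of $M$, and put
\[
M'=(M\times K_1)\sqcup(D(U)\times\Delta).
\]
Then $M'^G=M^G$, and $\xi=TM'-U-W$ is $\cP$-trivial. Collapsing $M\times\Delta$ onto $\Delta$ in $M\times K$ gives a contractible space. Up to $G$-homotopy, it is a finite complex $Y_0$ obtained from $M'$ by attaching small cells.

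\emph{Step 2: a classifying space.} Choose integers $m_p$ prime to $p$ which annihilate the restrictions of $\xi$ to $G_p$. Some integral combination $\gamma$ of the $m_p\R[G/G_p]$ has dimension $1$, and $\gamma\xi=0$. Let $B$ be the homotopy fiber of multiplication by $\gamma$ on the $G$-space representing $KO_G$. Then $\xi$ lifts to a $G$-map $f\colon M'\to B$, and $B$ is weakly contractible. For a $p$-subgroup $P$, the element $\gamma$ comes from a unit of the $p$-local Burnside ring of $P$. For odd $p$, it also acts as the identity on $KO_P^{-1}({\rm pt})=\Z/2$. So $B^P$ is connected, with finite homotopy groups of order prime to $p$. In particular it is $\F_p$-acyclic.

\emph{Step 3: extending $f$.} Call a finite $G$-complex $Y$ \emph{$\cP$-acyclic} if $Y^P$ is $\F_p$-acyclic for every prime $p$ and every $p$-subgroup $P\ne1$. We extend $f$ over such a complex by attaching small cells to $M'$. First add disjoint orbits of points and graphs, mapped to the base point of $B$, to obtain the class of $Y_0$ in the Burnside ring. Then $\chi(Y^H)=1$ whenever $H$ is cyclic modulo a normal $p$-subgroup.

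Now treat the subgroups $P\ne1$ in decreasing order. Attach cells of type $G/P$ until $Y^P\to B^P$ is $n$-connected, with $n\ge\max(2,\dim Y^P)$. The only reduced mod $p$ homology of $Y^P$ is then in degree $n$. It is projective over $N_G(P)/P$, because larger $p$-subgroups have acyclic fixed sets \cite{O1}. Its Brauer character vanishes off the identity by the Lefschetz formula, so it is free. By the relative Hurewicz theorem, we can kill a basis by cells over which $f$ extends. These cells do not change $Y^H$ for $H$ not of prime power order. We end with a $\cP$-acyclic complex $Y$.

The reduced chain complex of a $\cP$-acyclic complex has a finiteness obstruction $o(Y)\in\tilde K_0(\Z G)$. It is additive, and it vanishes exactly when finitely many free cells can be attached to make the complex contractible \cite{O1}. By the construction above, with $B$ replaced by a point, we can attach small cells to $Y\cup_{M'}Y_0$ to get a $\cP$-acyclic complex $Y_1$. Then $(Y_1/Y)\vee\Sigma(Y_1/Y_0)$ has obstruction $-o(Y)$, and all its cells except the base point are small. Wedge it onto $Y$ at a fixed point, extend $f$ by a constant map, and attach free cells. As $B$ is weakly contractible, $f$ extends over them. So we may assume that $Y$ is contractible.

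\emph{Step 4: thickening.} We now have a $G$-vector bundle $\eta$ over $Y$ and a module $R$ with $\eta|_{M'}\cong TM'\oplus R$. We replace the cells of $Y\smallsetminus M'$ by handles, one at a time. At each stage we have a compact $G$-manifold $M_i$, $G$-homotopy equivalent to the subcomplex treated so far, and an isomorphism $TM_i\oplus R\cong\eta\oplus\ell_iV(G)$.

Let $G/H\times D^k$ be the next cell. Multiply $M_i$ by $D(mV(G))$, with $m$ large. As $H$ is an isotropy subgroup of $V(G)$, the attaching map is homotopic to an embedding of $G/H\times S^{k-1}$ in the boundary. The trivialization of $\eta$ over the cell gives a stable $H$-trivialization of the normal bundle. By Lemma \ref{module}, all isotypic parts of this bundle have large rank, so the trivialization destabilizes. Use it to attach the handle.

The final manifold is contractible and has no new fixed points. Its product with $D(mV(G))$ is a disk for all large $m$, by the $h$-cobordism theorem.
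\end{proof}

\begin{proposition}\label{sphere}
Let $Z_1$ and $Z_2$ be closed admissible $G$-manifolds, each with exactly one fixed point, with tangent modules $U_1$ and $U_2$. If $U_1-U_2\in IO(G)$, then $U_1-U_2\in LSm(G)$.
\end{proposition}

\begin{proof}
The manifold $M=Z_1\sqcup Z_2$ is admissible. Apply Proposition \ref{disk}, with $W=\ell V(G)$ as in (K1). The double of $D$ is a sphere containing two disjoint copies of $M\times D(W)$. Replace one of them by $M\times\Delta$. This does not change the underlying smooth manifold, and it leaves two fixed points, with tangent modules $U_1\oplus W$ and $U_2\oplus W$. For each subgroup $P$ of prime power order, $W^P\ne0$, so the fixed set of $P$ is connected by Smith theory.
\end{proof}

It remains to produce closed manifolds. We do so by folding away the boundary.

\begin{lemma}\label{alpha}
If a Sylow $2$-subgroup $G_2$ is not normal, there is a real $G$-module $\alpha$ such that $\alpha^{O^p(G)}=0$ for all odd $p$, and $\R\oplus\alpha$ restricts on $G_2$ to the realification of a virtual complex module.
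\end{lemma}

\begin{proof}
By the Baer--Suzuki theorem in $G/O_2(G)$, a subgroup of $G$ maps onto a dihedral group of order $2s$, with $s$ an odd prime. Take the sum of the trivial module, the sign module and a faithful plane representation of this dihedral group, and induce it to $G$. The result contains $\R$ once, and by Mackey's formula its restriction to $G_2$ is divisible by $2$. Discard $\R$ and the nontrivial irreducible summands that factor through quotients of odd order. The latter are of complex type.
\end{proof}

\begin{proposition}\label{fold}
Let $M$ be admissible, with exactly one fixed point $x$. Suppose that
\begin{itemize}
\item[\rm(a)] all isotropy subgroups of $\partial M$ are small, or
\item[\rm(b)] $G_2$ is not normal and $(\partial M)^{O^2(G)}=\varnothing$.
\end{itemize}
Then for all large $\ell$ there is a closed admissible $G$-manifold with exactly one fixed point, with tangent module $T_xM\oplus\ell V(G)$.
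\end{proposition}

\begin{proof}
By Dress \cite{Dr}, for each prime $p$ the Burnside ring has an element $\beta_p$ whose number of $H$-fixed points is prime to $p$ for $H=G$, and is $0$ unless $H\ge O^p(G)$. We choose a finite $G$-set $\Gamma$ with exactly one fixed point. In case (a), a combination of the $\beta_p$ has the form $[A]-[A']$ with $|A^G|=1$ and $A'^G=\varnothing$; put $\Gamma=A\sqcup A'$. In case (b), choose $\Gamma$ congruent to $\beta_2$ modulo $2$. In both cases, for each isotropy subgroup $H$ of $\partial M$, the $H$-set $\Gamma$ consists of two isomorphic halves. In case (a) they are $A$ and $A'$.

Choose invariant smooth functions $\phi_1,\dots,\phi_k$ on $M$ such that the sets $\{\phi_i<0\}$ cover $\partial M$, and each set $\{\phi_i\le1\}$ has a $G$-map to an orbit $G/H_i$ of $\partial M$. We may assume that $0$ is a regular value of $\phi_1$ and of $\phi_1|_{\partial M}$. Over $\Phi=\{\phi_1=0\}$, the $G$-covering $\Gamma\times\Phi$ splits into two isomorphic halves. Glue these halves together in $\Gamma\times\{\phi_1\ge0\}$, using $t=\pm\sqrt{\phi_1}$ as normal coordinate along the seam.

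We obtain a $G$-manifold $M_1$ with one fixed point, and a smooth $G$-map $\pi\colon M_1\to M$ which misses $\{\phi_1<0\}$ and satisfies $\partial M_1=\pi^{-1}(\partial M)$. It is a local diffeomorphism off the seam, and is the fold $t\mapsto t^2$ across it. Hence
\[
TM_1=\pi^*TM+(\lambda_1-1).
\]
Here $\lambda_1$ is the pullback of the M\"obius bundle by the invariant map $M_1\to S^1$ which collapses the complement of a collar of the seam. Repeat the construction with the pullbacks of $\phi_2,\dots,\phi_k$, changed by small constants. The result $Z$ maps into $M\smallsetminus\partial M$, so it is closed. Its tangent class is the pullback of $TM$ plus $\sum(\lambda_i-1)$.

In case (a), each seam separates the sheets of $A$ from those of $A'$. So the $\lambda_i$ are trivial and $Z$ is admissible. Applying this to $M\times D(\ell V(G))$ proves the claim.

In case (b), Lemma \ref{module} embeds the module $\alpha$ of Lemma \ref{alpha} $H_i$-equivariantly in some $mV(G)$. So over the $i$th seam, the product bundle $\alpha$ embeds in the product bundle $mV(G)$. Reglue $mV(G)$ across the seam by the map which is $-1$ on $\alpha$ and $+1$ on its complement. Pulled back to $Z$, this gives a bundle $\nu_i$ with fibers $mV(G)$ and with class $mV(G)+(\lambda_i-1)\alpha$. The class $(\lambda_i-1)(1+\alpha)$ has order at most $2$. It vanishes on $G_2$, because $\lambda_i\otimes\C$ is trivial. So the disk bundle of $\bigoplus\nu_i$ is admissible, and it satisfies (a).
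\end{proof}

\begin{proof}[Proof of parts (1) and (2)]
Write the given element as $U-V$, where $U$ and $V$ have no common summand. Then $D(U)$ and $D(V)$ satisfy (a) in part (1) and (b) in part (2). Apply Proposition \ref{fold} to both, with the same $\ell$, and then Proposition \ref{sphere}.
\end{proof}

\section{Proof of the Realization Theorem, part (3)}

Let $T$, $z$ and $w$ be as in Section 0.2. A \emph{$w$-complex} $T$-bundle is a complex bundle on which $g\in T$ acts linearly or antilinearly, according to the sign $w(g)$. We write $KR_T$ for the corresponding $K$-theory and $r$ for realification. Induction from the trivial subgroup is denoted by $\Ind$, both into $KR_T$ and into $KO_T$. Note that $w$ is trivial on every proper subgroup.

Let $\HH=\C^2$ be the standard module if $T=Q_8$. If $T=C_8$, let a generator act on $\HH$ by $(a,b)\mapsto(\bar b,i\bar a)$. In both cases $z$ acts as $-1$. A $w$-complex module on which $z$ acts as $-1$ has no invariant complex line. So $P(\C\oplus a\HH)$ has exactly one fixed point, with tangent module $a\HH$. Put $\Pi=P(\C\oplus\HH)$.

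Let $X=(\C P^2)^8$, with factors indexed by $T$. An element $g$ acts by permuting the factors, followed by complex conjugation if $w(g)=-1$. Then $TX=\Ind\tau$, where $\tau$ is the tangent bundle of one factor. Let $f_1$ be the identity map of $X$, and let $f_0$ be the constant map to a fixed point. The use of Milnor hypersurfaces in the next proof is modeled on Stong \cite{St}.

\begin{lemma}\label{J}
The class $[X,f_0]+[X,f_1]\in MU_{32}(X)$ is represented by a $T$-map $J\to X$, where $J$ is a closed stably $w$-complex $T$-manifold without fixed points.
\end{lemma}

\begin{proof}
Let $\mathcal J\subseteq MU_*(X)$ be the group of classes with such representatives. It is an $MU_*$-submodule, as $MU_*$ is generated by varieties defined over $\R$. Let $T$ act on $MU_*(X)$ through its action on $X$, combined with conjugation of complex structures when $w(g)=-1$. Classes of $T$-maps from stably $w$-complex $T$-manifolds are invariant. The action is $MU_*$-linear, and it permutes the basis
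\[
b_k=\prod_{g\in T}\C P^{k(g)},\qquad k\colon T\to\{0,1,2\}.
\]
Inducing from proper subgroups, we see that $\mathcal J$ contains the orbit sum of $b_k$ for nonconstant $k$, and $2b_k$ for constant $k$.

For constant $k=1,2$, blow up $(\C P^k)^8$ along the fixed set of $z$. No $T$-fixed point remains, as it would be an invariant line in a normal space. The blow-down has degree one, so $\mathcal J$ contains $b_k$ plus a combination of the $b_{k'}$ with $k'\le k$ and $k'\ne k$. Therefore every invariant class is congruent modulo $\mathcal J$ to an element of $MU_*=MU_*b_0$.

By Milnor's criterion, $MU_*/2$ is generated by $\C P^1$, the $\C P^{2a}$, and the hypersurfaces $H_{2a,2b}$ with $1\le a\le b$. Now $\C P^1=P(\HH)$ has no fixed point. Neither has $H_{2a,2b}$, realized as the incidence hypersurface in $P(\C\oplus a\HH)\times P((\C\oplus b\HH)^*)$. Connected sum at the fixed points shows that $[\C P^{2a}]-[\Pi]^a\in\mathcal J$. So our class is congruent to $0$ or to $[\Pi]^8$. The Euler characteristic is even on $\mathcal J$ and on our class, but odd on $\Pi^8$.
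\end{proof}

Let $\TT=\Map(T/\langle z\rangle,S^1)$. Let $\lambda$ be the pullback of the M\"obius bundle by evaluation at the identity coset, and put $\zeta=\Ind(\lambda-1)\in KO_T(\TT)$.

\begin{proposition}\label{key}
There is a closed $T$-manifold $Z$ with exactly one fixed point $x$, with $T_xZ\cong16\HH$, together with a $T$-map $h\colon Z\to\TT$ and classes $E\in KR_T(Z)$ and $F\in K(Z)$, where $F$ has rank $0$, such that
\[
TZ=rE+h^*\zeta\qquad\text{and}\qquad ch_i(E-\Ind F)=0\in H^{2i}(Z;\mathbb Q)\quad\text{for }i>0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the structures.} Let $\mathcal R$ and $\mathcal K$ be $T$-spaces representing $KR_T$ and $KO_T$. Put $\mathcal U=\Map(T,BU)$ and $\cB=\mathcal R\times\mathcal U\times\TT$. Then $\cB$ classifies triples $(E,F,h)$, and $rE+\zeta$ defines a $T$-map $\cB\to\mathcal K$. The classes $ch_i(E-\Ind F)$ define a $T$-map
\[
\mathcal R\times\mathcal U\longrightarrow\mathcal Q=\Map\Bigl(ET,\prod_{i>0}K(\mathbb Q,2i)\Bigr),
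\]
where $T$ acts on the $i$th factor through $w^i$. Let $\cB'$ be the product of its homotopy fiber with $\TT$. A \emph{$\cB$-manifold} is a closed $T$-manifold with a lift of its tangent class from $\mathcal K$ to $\cB$. For a bordism $W$ we use $TW-1$. We seek a $\cB'$-manifold.

Fix a dimension $n$. Let $\mathcal O$ be the colimit of the equivariant classifying spaces $B_TO(n+k)$ under addition of trivial lines, with its natural map to $\mathcal K$. For $H<T$, let $\cB(H)$ be the $H$-fixed set of the homotopy pullback of $\mathcal O\to\mathcal K\leftarrow\cB$. It classifies a stable tangent bundle, an actual normal $H$-bundle, and a $\cB$-structure on their sum. Define $\cB'(H)$ in the same way. It is the homotopy fiber of a map from $\cB(H)$ to the simply connected rational space $\mathcal Q^H$.

Write $\mathcal H_*$ for rational homology twisted by the orientation character of the stable tangent bundle. For a $\cB$-manifold $M$, the fundamental class of $M^H$ is a bordism invariant $\rho_H(M)\in\mathcal H_*(\cB(H))$.

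\emph{Step 2: a lifting criterion.} Suppose that $M$ has one fixed point, and that
\begin{equation}\label{crit}
\rho_H(M)\text{ maps to $0$ in }\mathcal H_*(\cB(H),\cB'(H))
\end{equation}
for every $H<T$. We claim that $M$ is bordant, away from its fixed point, to a $\cB'$-manifold.

We argue stratum by stratum, as in \cite{CF}. Lift the structure at the fixed point, and treat the subgroups $H$, all of which are normal, in decreasing order. Suppose that the structure has been lifted on a regular neighborhood of the strata already treated. The rest of $M^H$ is a compact free $T/H$-manifold. It defines an element in the relative bordism group of the homotopy orbits of $(\cB(H),\cB'(H))$ under $T/H$.

By the Serre spectral sequence over $\mathcal Q^H$, the twisted integral homology of this pair is a rational vector space. The same then holds for the homotopy orbits. So the relative bordism group equals the corresponding twisted rational homology group, and the transfer embeds it in $\mathcal H_*(\cB(H),\cB'(H))$. Our element goes to the image of $\rho_H(M)$, so it is zero. Attach the normal disk bundle of a null-bordism to $M\times[0,1]$. On the new end, the structure is lifted near the $H$-stratum as well. The strata already treated and all the invariants $\rho_{H'}$ are unchanged. This proves the claim.

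\emph{Step 3: the singular strata.} Let $1\ne H<T$, so that $H$ is $C_2$ or $C_4$. Consider the part of $\cB(H)$ where the sign module of $H$ has multiplicity $d$ in the normal bundle. We claim that $\mathcal H_i$ of this part vanishes for $i<d$.

Over the torus $\TT^H$ we have $\zeta=\sum_j(\lambda_j-1)\otimes\R[H]$, with one M\"obius bundle $\lambda_j$ for each circle factor. So the orientation character is nontrivial on $\TT^H$. For $H=C_4$, the isotypic part of $\zeta$ of complex type is trivial. Hence, if we record the sign-isotypic part of the normal bundle only stably, we obtain a space which has $\TT^H$ as a direct factor. For this space $\mathcal H_*=0$. Our part of $\cB(H)$ maps to it by a pullback of $BO(d)\to BO$, which is $d$-connected. The claim follows. The same proof applies with $\cB'$ or $\mathcal R\times\TT$ in place of $\cB$.

Call $M$ \emph{thin} if, for all such $H$, each component of $M^H$ has dimension at most its multiplicity $d$. The claim has two consequences for a thin $\cB$-manifold and $1\ne H<T$. First, \eqref{crit} holds, by the Serre spectral sequence over $\mathcal Q^H$. Second, $\rho_H(M)$ does not depend on $F$, by the K\"unneth formula and the connectedness of $\mathcal U^H$.

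\emph{Step 4: the construction.} In this step $h$ is constant and $E$ is the $w$-complex tangent class. The manifold $\Pi$ is thin: $z$ fixes a point and a projective line, and each $C_4$ fixes three points. So $\Pi^{16}$ is thin; give it $F=0$. The manifold $X$ is thin because its tangent spaces at $H$-fixed points are free $\R[H]$-modules. For $i=0,1$, let $X_i$ be $X$ with $F=f_i^*(\tau-2)$. Give the manifold $J$ of Lemma \ref{J} the pullback of $\tau-2$. Form the $\cB$-manifold
\[
M=\Pi^{16}\sqcup(X_1\times J)\sqcup-(X_0\times J),
\]
where the classes $E$ and $F$ of a product are the sums of those of the factors. It has exactly one fixed point, with tangent module $16\HH$.

For $H\ne1$ we have $\rho_H(X_0)=\rho_H(X_1)$ by Step 3. So $\rho_H(M)=\rho_H(\Pi^{16})$, and \eqref{crit} holds. Nonequivariantly, $\Pi^{16}=X_0^2$, and $J$ is bordant to $X_0\sqcup X_1$. So $\rho_1(M)=\rho_1(X_1^2)$. The structure of $X_1^2$ lifts to $\cB'$, since $TX=\Ind\tau$. Thus \eqref{crit} holds for $H=1$ too, and Step 2 completes the proof.
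\end{proof}

\begin{proof}[Proof of part (3)]
Let $N=O^2(G)$, and let $T$, $c$, $u$ be as in the definition of a critical group. Choose $y\in N$ of order $pq$, with $p\ne q$ primes. Let $G_0=N\rtimes T$ act through $T$ on the manifold $Z$ of Proposition \ref{key}. With $E_1=E-E_x-\Ind F$, we have
\[
TZ-T_xZ=rE_1+\Ind rF+h^*\zeta.
\]
The nonequivariant class $e$ underlying $E_1$ is torsion. Replacing $F$ by $F+ke$ changes $e$ to $(1-8k)e$, so we may assume that its order is a power of $2$.

Let $\omega$ be the $w$-complex line for $\langle c\rangle T$ on which $c$ acts faithfully and $g\in T$ acts by the identity or by conjugation. Let $\omega_p$ and $\omega_q$ be characters of $\langle y\rangle$ of orders $p$ and $q$. For the dihedral group $D=\langle u,z\rangle$, let $\theta$ be $\R[D/\langle u\rangle]$ minus a faithful plane representation. The bundle $h^*\lambda$ is a $D$-bundle, being pulled back by an invariant map to $S^1$. Define
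\[
\xi_0=\Ind_{\langle c\rangle T}^{G_0}r\bigl(E_1(1-\omega)\bigr)
+\Ind_{\langle y\rangle}^{G_0}r\bigl(F(1-\omega_p)(1-\omega_q)\bigr)
+\Ind_D^{G_0}\bigl((h^*\lambda-1)\theta\bigr).
\]
Before induction, the second term vanishes on all subgroups of prime power order. The other two vanish on $2$-subgroups, and have $2$-power order on subgroups of odd order. So $\xi_0$ is $\cP$-trivial. Its fiber at $x$ is $0$. Taking $N$-fixed parts term by term gives $\xi_0^N=TZ-T_xZ$.

Let $Z'=\Map_{G_0}(G,Z)$, and let $\xi\in KO_G(Z')$ be induced from the pullback of $\xi_0$ by evaluation at $1$. Then $N$ acts trivially on $Z'$, and $G$ has one fixed point, with tangent module $A=\Ind_{G_0}^G(16\HH)$. The class $\xi$ is $\cP$-trivial, and $\xi^N=TZ'-A$. Choose a module $R$ with $R^N=0$ such that $\xi-\xi^N+R$ is the class of a vector bundle $\nu$. Then $D(\nu)$ is admissible and has one fixed point, with tangent module $A\oplus R$. Its boundary has no $N$-fixed points.

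The character of $A$ is supported on $N$ and the conjugates of $zN$. These cosets contain the NPP elements $y$ and $zc$. By the proof of the Second Rank Lemma in \cite{PS}, the image of $IO(G)\otimes\R$ under taking $N$-fixed parts consists of all real class functions on $G/N$, invariant under inversion, that are supported on cosets containing NPP elements. Hence there are $k\ge1$ and $U-V\in IO(G)$ with $U=kA\oplus U'$ and $U'^N=V^N=0$.

A Sylow $2$-subgroup is not normal, as $z$ inverts $u$. Apply Proposition \ref{fold}(b) to $D(\nu)^k\times D(U')$ and to $D(V\oplus kR)$. Proposition \ref{sphere} then gives $0\ne U-V\in LSm(G)$.
\end{proof}

\section{Proof of Theorem B}

Let $U$ and $V$ be Smith equivalent, and let $g$ be a $2$-element. By Smith theory, $\dim U^P=\dim V^P$ for all $2$-subgroups $P$. Thus $U$ and $V$ agree on $\langle g\rangle$ in each of the following cases.
\begin{itemize}
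\item[(i)] $U^g\ne0$ or $V^g\ne0$, so that $S^g$ is connected.
\item[(ii)] Both characters are rational on $\langle g\rangle$. This holds if all generators of $\langle g\rangle$ are real conjugate, and in particular if $g^4=1$.
\end{itemize}
These remarks do not cover the groups $P\rtimes\hat S_4$. For them we use a real refinement of the divisibility arguments of Atiyah--Bott \cite{AB} and Bredon \cite{Br}.

\begin{quaternion}
$Sm(Q_{16})=0$.
\end{quaternion}

\begin{proof}
Let $Q=Q_{16}$ act on $S$ with fixed points $x,y$ and tangent modules $U,V$. Let $g$ have order $8$, and put $z=g^4$. By (i) and (ii), we may assume that $U^g=0$. The characters of $Q/\langle z\rangle$ are rational, so $U^z\cong V^z$. Call this module $U_0$. Then
\[
U=U_0\oplus\nu_x,\quad V=U_0\oplus\nu_y,\qquad \nu_x=aA\oplus bB,\quad\nu_y=(a-j)A\oplus(b+j)B,
\]
where $A$ and $B$ are the two faithful quaternionic lines. Suppose that $j\ne0$, and put $n=a+b\ge|j|$.

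The action lifts to the spin structure of $Y=S\times7U_0$, because the tangent module $8U_0\oplus\nu_x$ is quaternionic. Restrict the real Bott class of $8U_0$ to $7U_0$, and pull it back to a compactly supported class $\beta\in KO_Q(Y)$. Let $\phi$ be the character of the index of the Dirac operator twisted by $\beta$. As $\dim Y\equiv4n\pmod8$, it comes from a virtual real module if $n$ is even, and from a virtual quaternionic module if $n$ is odd.

Let $k\in Q$. If $U_0^k\ne0$, then $\beta$ vanishes on $\langle k\rangle$, so $\phi(k)=0$. If $U_0=0$, then $\phi(1)=\hat A(S)=0$. In all other cases $Y^k=\{x,y\}$. The Euler classes of $8U_0$ cancel in the fixed point formula \cite{AS}, leaving
\[
\phi(k)=\pm\det\nolimits_\C(1-k\mid\nu_x)^{-1}\pm\det\nolimits_\C(1-k\mid\nu_y)^{-1}.
\]
For $k=z$ this is $0$ or $\pm2^{1-2n}$. For $k$ of order $4$ it is $0$ or $\pm2^{1-n}$. These values must be integers, and even integers if $n=1$, so they vanish. Thus $\phi$ is supported on the four elements of order $8$.

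Write $\phi(g)=s+t\sqrt2$. The trivial character occurs in $\phi$ with multiplicity $s/4$, and a faithful irreducible one with multiplicity $\pm t/2$. The latter is even if $n$ is even. Let $v$ be the $2$-adic valuation normalized by $v(\sqrt2)=1$. We conclude that
\begin{equation}\label{val}
v(\phi(g))\ge3,\qquad\text{and}\qquad v(\phi(g))\ge4\ \text{ if $n$ is even}.
\end{equation}
On the other hand, the determinants of $1-g$ on $A$ and $B$ are $\sqrt2\,\epsilon^{\pm1}$, where $\epsilon=1+\sqrt2$. So $v(\phi(g))=v(\epsilon^{2j}\pm1)-n$. For odd $j$ we have $v(\epsilon^{2j}-1)=2$ and $v(\epsilon^{2j}+1)=3$. For even $j$ these valuations are $3+v(j)$ and $2$. Since $v(j)\le|j|\le n$, we get $v(\phi(g))\le3$. Equality requires $n=v(j)$, which is even. This contradicts \eqref{val}.
\end{proof}

Next we recall the nonsolvable part of the Classification Theorem of \cite{PS}, with one addition.

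\begin{proposition}\label{list}
Let $G$ be nonsolvable with $a_G\le1$, and put $F=F(G)$. Then one of the following holds.
\begin{itemize}
\item[\rm(1)] $G$ is simple, or is $PGL(2,5)$, $PGL(2,7)$, $P\Sigma L(2,8)$, $M_{10}$, or the extension of $PSL(3,4)$ by a graph-field involution.
\item[\rm(2)] $(F,G/F)$ is $(C_2^3,GL(3,2))$, $(C_2^4,A_6)$ or $(C_2^8,M_{10})$.
\item[\rm(3)] $F$ is an elementary abelian $2$-group on which subgroups of odd order act freely, and $G/F$ is $A_5$, $S_5$, $SL(2,8)$, $Sz(8)$ or $Sz(32)$.
\item[\rm(4)] $(F,G/F)$ is $(C_2^8,PSL(2,17))$.
\end{itemize}
\end{proposition}

\begin{proof}
This is proved in \cite[Section 2]{PS}, except that case (4) is omitted there. In the proof of \cite[Lemma 2.19]{PS}, where $F\ne1$ is a $2$-group, the quotient $PSL(2,17)$ is ruled out on the grounds that $\dim C_F(x)\ge3$ for $x$ of order $3$. However, on the two $8$-dimensional modules this dimension is $2$ \cite{ABC}, and they do give $a_G=1$. The transitivity argument of that proof still shows that $|C_F(x)|\le4$. The other nontrivial irreducible modules have fixed spaces of dimension at least $4$, and a trivial composition factor would give elements of orders $6$ and $34$. So (4) holds.
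\end{proof}

\begin{proof}[Proof of Theorem B]
The group $C_2^8\rtimes AGL(1,9)$ maps onto $C_8$, so its Smith set is nonzero by \cite{CS}. Together with Theorem A, this proves necessity.

Conversely, let $G$ be as in Theorem B, and let $U$ and $V$ be Smith equivalent. By Theorem A, it suffices to show that their characters agree at each $g$ of prime power order. For odd order this follows from Smith theory and \cite{Sa}. By (ii), we may assume that $g$ is a $2$-element of order at least $8$. We go through the exceptional groups and the lists in the Coset Theorem and in Proposition \ref{list}.

The solvable exceptional groups other than $AGL(2,3)$ have no element of order $8$. Neither have $(A_4\times C_3)\rtimes C_2$, $C_3^3\rtimes A_4$ and $P\rtimes SL(2,3)$. In $AGL(2,3)$, the element $g$ is conjugate to $g^3$, so (ii) applies. The Sylow $2$-subgroups of $P\rtimes\hat S_4$ are isomorphic to $Q_{16}$, so (i) or the Quaternion Lemma applies.

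For simple $G$ with $a_G\le1$, we have $Sm(G)=0$ by \cite[Theorem C1]{PS}. By \cite{At}, (ii) applies to $\Aut(A_6)$ and to the other groups in Proposition \ref{list}(1), except $PGL(2,7)$. The irreducible characters of $PGL(2,7)$ that are irrational at $g$ take the values $6,2,0,\pm\sqrt2$ at $1,g^4,g^2,g$. Their modules have $g$-fixed vectors, so (i) or (ii) applies.

In all remaining cases $F=F(G)$ is an elementary abelian $2$-group. Let $\bar g$ be the image of $g$ in $G/F$, and assume first that $G/F\not\cong PSL(2,17)$. Suppose that $\bar g$ has order $4$. For $GL(3,2)$ it acts on $F$ with a single Jordan block. In the other cases it generates the complement of a Frobenius subgroup whose kernel, $C_3^2$ or $C_5$, has no fixed points on $F$. Then $F$ is a free $\langle\bar g\rangle$-module by (F2). Either way, $g^4\in C_F(g)\le[F,g]$. So $g$ is conjugate to $g^5$, and (ii) applies.

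If $\bar g$ has order $8$, then $G/F\cong M_{10}$. The module $F$ is free over $\langle\bar g^2\rangle$, and hence free of rank one over $\langle\bar g\rangle$. So $gF$ consists of two $F$-classes, with elements of orders $8$ and $16$. As $\bar g$ is conjugate to $\bar g^3$, all generators of $\langle g\rangle$ are real conjugate, and (ii) applies.

Finally, let $G/F\cong PSL(2,17)$. Then $\bar g$ lies in a Frobenius group $C\rtimes\langle\bar g\rangle$, where $C$ has order $17$ and acts irreducibly on $F$. We show that every irreducible complex $G$-module $M$ has $M^g\ne0$, so that (i) applies unless $U=V=0$. If $F$ acts trivially on $M$, then either $M$ is trivial or (F2) gives the claim.

Otherwise let $\mu\colon F\to\F_2$ be a nonzero weight of $M$, and put $v=g^{|\bar g|}\in F$. The $17$ conjugates of $\mu$ under $C$ embed $F$ in $\F_2^{17}$ as a cyclic code whose words have even weight. No word has weight $16$, since its shifts would span a space of dimension $16$. So at least three of the conjugates vanish on $v$. At most one conjugate is fixed by the involution of $\langle\bar g\rangle$. Hence some weight vanishes on $v$ and has a free $\langle\bar g\rangle$-orbit. The sum of the $\langle g\rangle$-translates of a nonzero vector of this weight is a nonzero element of $M^g$.
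\end{proof}

\end{document}
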